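\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Biconservative hypersurfaces]{On biconservative hypersurfaces with constant scalar curvature in $\mathbb E^{n+1}(c)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the biconservative hypersurfaces with constant scalar curvature in space forms of every dimension, which solves a problem of Fetcu and Oniciuc. Those with non-constant mean curvature are the four-dimensional rotation hypersurfaces with principal curvatures $\kappa,-\kappa,-\kappa,-\kappa$ and, in Euclidean space, the cylinders over them. We also prove that every compact biconservative hypersurface of Euclidean or hyperbolic space has constant mean curvature.
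\end{abstract}

\maketitle

\section{Introduction}

The bienergy of a map $\phi$ between Riemannian manifolds is
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2v_g,
\]
where $\tau(\phi)$ is the tension field, and its critical points are the biharmonic maps. An isometric immersion is called \emph{biconservative} if it satisfies the tangential part of the biharmonic equation, that is, if its stress-bienergy tensor is divergence free \cite{CMOP}. Every hypersurface of a space form $\mathbb E^{n+1}(c)$ with constant mean curvature (CMC) is biconservative.

Biharmonic hypersurfaces are now known to be minimal when $c\le0$. This is due to Abraham for $c=0$ (see the account in \cite{FHY}), and to Fu, Hong and Yang \cite{FHY} and Wang \cite{Wang} for $c\le0$. Biconservative hypersurfaces are much more abundant, and many non-CMC examples can be found in \cite{HV,CMOP,MOR,MORS,BSV}. In their survey \cite{FO}, Fetcu and Oniciuc posed the following problem (see also \cite[\S9.5]{Chen}).

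\smallskip
{\bf Fetcu--Oniciuc's problem}: {\em Classify all biconservative hypersurfaces with constant scalar curvature in $\mathbb E^{n+1}(c)$.}
\smallskip

Fu, Hong, Yang and Zhan \cite{FHYZ} solved it for $n\le4$. Such a hypersurface is CMC if $n\le 3$, and it is CMC or a certain rotation hypersurface if $n=4$. Recently, Gupta, Arvanitoyeorgos and Statha \cite{GAS} obtained the CMC property in all dimensions under the stronger hypothesis of harmonic curvature. A second question was raised by Fetcu, Loubeau and Oniciuc \cite{FLO}.

\smallskip
{\bf Fetcu--Loubeau--Oniciuc's question}: {\em Is every compact biconservative hypersurface in a space form CMC?}
\smallskip

In spheres the answer is negative, by the examples of Montaldo and P\'ampano \cite{MP}.

In this paper we solve the first problem for all $n$ and $c$ (Theorem \ref{main}), and we answer the second affirmatively in Euclidean and hyperbolic space (Theorem \ref{compact}). Both proofs use the fact that the regular level sets of the mean curvature of a biconservative hypersurface are isoparametric (Theorem \ref{structure}). For $c=0$ this fact is Theorem 1 of Bibi, Soret and Ville \cite{BSV}. We give an independent proof which covers all $c$.

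The plan comes from Fu's work \cite{Fu} on biharmonic hypersurfaces of $\mathbb E^5(c)$. Along the gradient of the mean curvature, the Gauss and Codazzi equations form a Riccati system. One differentiates its constraints in the other principal directions to show that the principal curvatures depend on one variable, and then shows that the constraints are algebraically incompatible. To do this in arbitrary dimension and without the normal part of the biharmonic equation, we replace elimination by a study of poles on a complex plane curve. Isotropic branches of algebraic curves play a similar part in work on integrable billiards \cite{BM,Gl}.

\section{Preliminaries}

Let $c\in\{-1,0,1\}$. We realize the simply connected space form $\mathbb E^{n+1}(c)$ in $\mathbb R^{n+2}$ as a hyperboloid sheet, an affine hyperplane not containing the origin, or the unit sphere. Let $\phi:M^n\to\mathbb E^{n+1}(c)$, $n\ge2$, be a smooth connected hypersurface. After passing to a double cover, it has a unit normal $\xi$. Denote the shape operator by $A$ and the mean curvature by $H=\frac1n\tr A$. The Codazzi equation says that $\nabla A$ is totally symmetric, and the Gauss equation gives the scalar curvature
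\begin{equation}\label{scal}
R=n(n-1)c+n^2H^2-\tr A^2 .
\end{equation}
The hypersurface is biconservative if and only if \cite{CMOP}
\begin{equation}\label{bicons}
2A\grad H+nH\grad H=0 .
\end{equation}

A submanifold $L$ of a space form is \emph{isoparametric} if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. In codimension two, the focal points in a normal surface $\mathbb E^2(c)$ form a union of geodesics, each with a multiplicity. By the slice theorem \cite{Terng,BCO}, the multiplicities of the focal geodesics through one point are those of an isoparametric hypersurface of a sphere. The restrictions of Cartan \cite{Cartan}, M\"unzner \cite{Mu} and Abresch \cite{Ab} therefore give the following result.

\begin{theorem}\label{known}
Suppose that exactly $g\ge3$ focal geodesics of an isoparametric submanifold of codimension two pass through a point of a normal surface. Then $g\in\{3,4,6\}$. If $g=3$ or $g=6$, their multiplicities are equal and belong to $\{1,2,4,8\}$.
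\end{theorem}

\section{Biconservative hypersurfaces with non-constant mean curvature in $\mathbb E^{n+1}(c)$}

Let $M$ be biconservative. We work near a point where $\grad H\neq0$, and begin with a known reduction (cf. \cite{HV,Fu,KU,Wang}).

Put $\kappa=-nH/2$ and let $e_1$ be a unit field parallel to $\grad H$, so that $Ae_1=\kappa e_1$. Where the multiplicities are locally constant, a multiple principal curvature is constant along its eigenspace. Hence $\kappa$ is simple on a dense set. The Codazzi equation gives $(A-\kappa)\nabla_{e_1}e_1=0$, so $\nabla_{e_1}e_1=0$. Thus $e_1=\grad t$ for a local function $t$, and $\kappa=\kappa(t)$.

Let $S$ and $\Omega$ be the restrictions of $A$ and $-\nabla e_1$ to $e_1^\perp$. The Codazzi and Gauss equations give
\[
\nabla_{e_1}S=(S-\kappa)\Omega,\qquad \nabla_{e_1}\Omega=\Omega^2+\kappa S+c .
\]
By the first equation, the symmetric operators $S$ and $\Omega$ commute. By uniqueness for this system, they are diagonal in a parallel frame along each integral curve of $e_1$, and their entries satisfy
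\begin{equation}\label{ric}
\lambda'=(\lambda-\kappa)\omega,\qquad \omega'=\omega^2+\kappa\lambda+c .
\end{equation}
Since $\tr S=-3\kappa$, the full system is autonomous and polynomial. So $\kappa(t)$ is analytic.

Let $\gamma$ be a unit speed curve with curvature $\kappa(t)$ in $\mathbb E^2(c)\subset V=\mathbb R^3$:
\begin{equation}\label{frenet}
\gamma'=T,\qquad T'=\kappa N-c\gamma,\qquad N'=-\kappa T .
\end{equation}
Then $\det(\gamma,T,N)$ is a nonzero constant, and the form on $V^*$
\[
q(u,v)=u(T)v(T)+u(N)v(N)+c\,u(\gamma)v(\gamma)
\]
is independent of $t$. The solutions of \eqref{ric} are
\[
\lambda_u=-u(N)/u(\gamma),\qquad \omega_u=-u(T)/u(\gamma),\qquad 0\ne u\in V^* .
\]

Let $L=\{t=0\}$. The fields $e_1,\xi$ form a parallel normal frame of $L$. For $p\in L$, let $\Phi_p:V\to\mathbb R^{n+2}$ be the linear map sending $\gamma(0),T(0),N(0)$ to $\phi(p),e_1(p),\xi(p)$. As $(\phi,e_1,\xi)$ also solves \eqref{frenet}, $M$ is parametrized by
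\begin{equation}\label{param}
(p,t)\longmapsto\Phi_p(\gamma(t)).
\end{equation}
For $y=y_0\gamma(0)+y_1T(0)+y_2N(0)$, the differential of $p\mapsto\Phi_p(y)$ is the Codazzi tensor $B_y=y_0-y_1\Omega-y_2S$ of $L$. We have $T_pL=\bigoplus E_i$ with $B_y=u_i(y)$ on $E_i$, where the $u_i\in V^*$ are distinct and $u_i(\gamma(0))=1$. Put $m_i=\dim E_i$, $\lambda_i=\lambda_{u_i}$ and $\omega_i=\omega_{u_i}$. The $u_i$ may depend on $p$, but $\gamma$ does not, and for all $p$ and $t$
\begin{equation}\label{trace}
\sum m_i\lambda_i=-3\kappa .
\end{equation}

We call $\ell_i=\{u_i=0\}\subset\mathbb P(V_{\mathbb C})$ the \emph{focal lines}. The words null and orthogonal refer to $q$. The \emph{pencil} of a point $x$ is $\{u\in V_{\mathbb C}^*:u(x)=0\}$. The points with degenerate pencil form the \emph{absolute}, which is a conic if $c\ne0$ and the line at infinity if $c=0$. The complexification $\mathcal Q\subset V_{\mathbb C}$ of $\mathbb E^2(c)$ covers the complement of the absolute.

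Write a fixed vector $0\neq X\in V_{\mathbb C}$ as $X=\zeta_X\gamma+\eta_XT+h_XN$. Then
\begin{equation}\label{point}
\zeta_X'=c\eta_X,\qquad \eta_X'=\kappa h_X-\zeta_X,\qquad h_X'=-\kappa\eta_X .
\end{equation}
Since $\kappa$ is not constant, it follows that
\begin{equation}\label{nonzero}
\eta_X\not\equiv0,\qquad h_X\not\equiv0 .
\end{equation}
Similarly $u(\gamma)\not\equiv0$ for $u\neq0$, so $\gamma$ lies on no line.

We say that $\gamma$ is \emph{algebraic} if its Zariski closure $\Gamma$ in $\mathbb P(V_{\mathbb C})$ is a curve. Then $\gamma,T,N,\kappa$ and $dt$ are meromorphic on a compact Riemann surface $\widetilde\Gamma$ lying over $\Gamma$, and the identities above hold on $\widetilde\Gamma$. Being non-constant, $\kappa$ has a pole there.

\begin{lemma}\label{poles}
Let $\gamma$ be algebraic. At a pole of $\kappa$ the form $dt$ is holomorphic. Normalize $t$ to vanish at the pole, and measure orders in powers of $t$. Then $\kappa$ has order $-\beta$ with $0<\beta\le1$, and the following hold.
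\begin{enumerate}
\item If $\beta<1$, the orders of the functions $u(\gamma)$, $0\ne u\in V^*_{\mathbb C}$, are $0,1,2-\beta$.
\item If $\beta=1$, they are $0,1-s,1+s$, where $0<s<1$ and $t^2\kappa^2\to-s^2$. If $u(\gamma)$ has order $\alpha$, then $t^2\kappa\lambda_u\to\alpha-\alpha^2$. The total multiplicities $a$ and $b$ of the focal lines of orders $1-s$ and $1+s$ satisfy
\begin{equation}\label{ab}
a(1-s)-b(1+s)=3s .
\end{equation}
\end{enumerate}
In particular, $\Gamma$ is not a conic.
\end{lemma}

\begin{proof}
Let $\ord$ be the order in a local coordinate, and put $e=1+\ord dt$. Then $\ord f'\ge\ord f-e$ for every meromorphic $f$, so $\ord\omega_i\ge-e$. By \eqref{ric} and \eqref{trace},
\begin{equation}\label{ksq}
-3\kappa^2=\sum m_i(\omega_i'-\omega_i^2-c).
\end{equation}
Hence $e>0$ and $\ord\kappa\ge-e$. This proves the first assertions.

By \eqref{frenet}, $f=u(\gamma)$ satisfies
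\[
f'''-\frac{\kappa'}{\kappa}(f''+cf)+(\kappa^2+c)f'=0 .
\]
So its order $\alpha$ is a root of $\alpha\big((\alpha-1)(\alpha-2+\beta)+\lim t^2\kappa^2\big)$. A three-dimensional space of meromorphic germs has three distinct orders, so all the roots occur and they are distinct rational numbers. The limit of $t^2\kappa\lambda_u$ follows from \eqref{ric}. For $\beta=1$, \eqref{ksq} gives \eqref{ab}, which forces $s<1$.

On a conic the three orders would be in arithmetic progression. Then $\beta=1$ and $s=1/3$, and \eqref{ab} becomes $2a-4b=3$, which is impossible.
\end{proof}

On a dense open subset of $L$ the $m_i$ are locally constant and the $u_i$, $E_i$ are smooth. There the Codazzi equation gives
\begin{equation}\label{cod}
du_j(e)\in\mathbb R\,(u_j-u_k)\qquad(e\in E_k,\ j\ne k).
\end{equation}
If $u_k$ is constant, it also shows that $E_k$ is totally geodesic. In that case let $e$ be the unit tangent of a geodesic in a leaf of $E_k$, and let $\Theta X=-(\nabla_Xe)^{E_k^\perp}$ be the splitting tensor on $E_k^\perp$. Define $y_k\in V$ by $u(y_k)=q(u,u_k)$. A plane spanned by vectors of $E_j$ and $E_k$ has sectional curvature $q(u_j,u_k)$ in $L$. Thus, in a parallel frame of $E_k^\perp$ along the geodesic,
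\begin{equation}\label{split}
\dot B_y=(B_y-u_k(y))\Theta,\qquad \dot\Theta=\Theta^2+B_{y_k}.
\end{equation}

\begin{lemma}\label{constant}
The focal lines and their multiplicities do not depend on $p\in L$.
\end{lemma}

\begin{proof}
It suffices to prove $du_i=0$ on the dense open set, since then $\det B_y$ is constant. Suppose instead that $du_i|_{E_k}\ne0$ on a nonempty open set $U$, for some $i$ and $k$. Let $p(s)$ be any curve in $U$ tangent to $E_k$ with $\dot u_i\neq0$.

{\em Step 1: $\gamma$ is algebraic.}
Consider the rational functions
\[
F_s(y)=\det B_y(p(s))/\det B_y(p(0))
\]
on $\mathbb P(V_{\mathbb C})$, and fix a non-constant one, $F$. By \eqref{trace} and homogeneity, $dF_s$ annihilates $\gamma$ and $N$ at $\gamma(t)$. If $\gamma$ is Zariski dense, then $dF\wedge dF_s\equiv0$. Hence $F$ is constant on infinitely many of the lines $\ell_i(s)$, and takes infinitely many values on them. Lines with different values meet in the finite indeterminacy set of $F$. So infinitely many of them pass through one point $X$, and $dF(X)\equiv0$. This gives $\eta_X\equiv0$, contrary to \eqref{nonzero}.

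{\em Step 2: $\ell_k(s)$ is fixed.}
Let $\Gamma^\circ\subset\Gamma$ be a cofinite set of smooth points over which $\widetilde\Gamma$ is unramified, the frame is holomorphic and $t$ is a local coordinate. No focal line is tangent to $\Gamma$ at a point $x\in\Gamma^\circ$, since it would contribute the only multiple pole to \eqref{trace}. Let $J$ index the focal lines through $x$. Taking residues in \eqref{trace}, we get
\begin{equation}\label{res}
\sum_{j\in J}m_j\,u_j(N)/u_j(T)=0\quad\text{at }x .
\end{equation}

Consider a focal line with nonzero velocity. On a suitable subinterval, each of its intersections with $\Gamma$ is either fixed or a point $x(s)\in\Gamma^\circ$ with $\dot x\ne0$ and constant $J$. At most one intersection is fixed. At least one moves, since otherwise the line would meet $\Gamma$ at a single fixed point, and would be one of the finitely many tangents there. At a moving intersection we have
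\begin{equation}\label{move}
\dot u_j(\gamma)=-u_j(T)\,\dot t\neq0\qquad(j\in J).
\end{equation}

Suppose that $\ell_k$ moves. By \eqref{cod} and \eqref{move}, $J=\{k\}$ at each of its moving intersections. So $u_k(N)=0$ there, that is, $\ell_k$ is the normal line of $\Gamma$. Let $\mathcal N$ be the irreducible curve of normal lines in the dual plane. Infinitely many members of $\mathcal N$ are normal to $\Gamma$ at all their intersections with $\Gamma^\circ$, apart from at most one fixed point. This condition is constructible, so it holds for all but finitely many members.

Hence, for generic $x\in\Gamma$, the pencil of $x$ meets $\mathcal N$ only in the normal at $x$, which is a smooth point of $\mathcal N$. The intersection is transversal, since $\eta_X'(t)=-1$ for $X=\gamma(t)$. Thus $\mathcal N$ has degree one, and all the normals pass through one point. This contradicts \eqref{nonzero}.

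{\em Step 3: two focal lines turn about fixed points and meet on $\Gamma$.}
By Step 2 and \eqref{cod}, the points $X_j=\ell_j\cap\ell_k$ do not depend on $s$. Let $x(s)$ be a moving intersection of $\ell_i$. Then $k\notin J$. As $u_j(X_j)=0$, \eqref{res} becomes
\[
\sum_{j\in J}m_j\,\eta_{X_j}/h_{X_j}=0 .
\]
This holds at infinitely many points, hence on all of $\widetilde\Gamma$. By \eqref{nonzero} we have $|J|\ge2$, and by \eqref{point} the product $\prod_{j\in J}h_{X_j}^{m_j}$ is a nonzero constant. So the points $X_j$, $j\in J$, which are distinct, belong to the set $\mathcal F$ of points $X$ for which $h_X$ has no zeros outside the poles of the frame. This set is finite. Indeed, the order of $h_X$ at each such pole takes at most three values, and the divisor of $h_X$ determines the point $X$.

The argument applies on every subinterval of every curve $p(s)$, and there are only finitely many choices of indices and of points of $\mathcal F$. One choice therefore occurs on a somewhere dense set. By continuity, after shrinking $U$ and renumbering, there are fixed points $X_1\ne X_2$ such that on all of $U$
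\[
\ell_1\cap\ell_k=X_1,\qquad \ell_2\cap\ell_k=X_2,\qquad x:=\ell_1\cap\ell_2\in\Gamma^\circ,\qquad du_1\neq0 .
\]
In particular $u_k$ is constant on $U$. By transversality, $du_1$, $dx$ and $du_2$ have the same kernel. For $l\ne k$, the line $\ell_l$ misses one of $X_1,X_2$, say $X_1$. Then \eqref{cod} and $u_1(X_1)=0$ give $du_1|_{E_l}=0$. Now $u_1$ varies in a real affine line, and we have shown that its affine coordinate $f$ satisfies $0\neq\grad f\in E_k$.

{\em Step 4: $\Gamma$ is a conic.}
Apply \eqref{split} to a geodesic starting in the direction of $\grad f$. At the initial point $\Theta$ is symmetric, being a multiple of a restriction of the Hessian of $f$. Since $\dot B_y$ is symmetric, $\Theta$ commutes there with every $B_y$. By uniqueness, all these operators remain diagonal in a parallel frame. For $j=1,2$ we obtain
\[
\dot u_j=\theta_j(u_j-u_k),\qquad \dot\theta_j=\theta_j^2+q(u_j,u_k).
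\]
Put $\rho_j=\exp(-\int_0^s\theta_j)$. Then $\rho_j(u_j-u_k)=u_j(0)-u_k$, and $\ddot\rho_j+q(u_k,u_k)\rho_j$ is constant. In the affine coordinates $u_1(0)/u_k$, $u_2(0)/u_k$, the moving point $x$ is $(1-\rho_1,1-\rho_2)$. It therefore moves on a conic or a line. This contradicts Lemma \ref{poles}.
\end{proof}

The first assertion of the next lemma is the familiar Weyl group symmetry \cite{Terng,Wu}. We include a local proof valid for all $c$.

\begin{lemma}\label{list}
The $q$-reflection in a non-null focal line permutes the focal lines and preserves multiplicities. A focal line with $q(u_k,u_k)\le0$ is orthogonal to all the others. If we disregard the line at infinity when $c=0$, the focal lines form one of the following configurations:
\begin{enumerate}
\item[(a)] a single line;
\item[(b)] two orthogonal lines, exactly one of them null, with $c=-1$;
\item[(c)] at least two non-null lines, consisting of $g\ge1$ lines through a point of $\mathbb E^2(c)$ at successive angles $\pi/g$, and possibly one extra line orthogonal to all of these;
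\item[(d)] for $c=1$ and orthonormal coordinates $x_1,x_2,x_3$, the lines $x_i=\pm x_j$ with multiplicity $m'\ge1$ and the lines $x_i=0$ with multiplicity $m''\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q_{jk}=q(u_j,u_k)$. In \eqref{split}, put $D_y=B_y(0)-u_k(y)$, and solve $\dot\Psi=-\Theta\Psi$ with $\Psi(0)=I$. Then $(B_y-u_k(y))\Psi=D_y$ and $\ddot\Psi=-D_{y_k}-q_{kk}\Psi$. Hence
\begin{equation}\label{det}
\det\big(D_y+u_k(y)\Psi(s)\big)=\det\Psi(s)\prod_{j\ne k}u_j(y)^{m_j},
\end{equation}
and this extends to all complex $s$. If $q_{kk}\neq0$, take $s=\pi/\sqrt{q_{kk}}$. The left side becomes $\prod_{j\ne k}(u_j-2q_{jk}u_k/q_{kk})^{m_j}$, which proves the first assertion.

If $q_{kk}=0$, then $\Psi=I+s\dot\Psi(0)-\frac12s^2D_{y_k}$. Restricting \eqref{det} to $\ell_k$ gives $\det\Psi=1$. The first order term in $u_k(y)$ then shows that $\tr(D_y^{-1}\Psi)$ is independent of $s$ for generic $y\in\ell_k$. So $\sum_{j\ne k} m_ju_j(y_k)/u_j(y)=0$ on $\ell_k$. As $u_k(y_k)=0$, terms with the same pole are positive multiples of each other. Hence all $q_{jk}$ vanish.

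Two non-null, non-orthogonal $u_j,u_k$ span a positive definite plane. Otherwise the product of their reflections would be a hyperbolic or parabolic transformation of the pencil, and $\ell_j$ would have an infinite orbit. This proves the second assertion, and it follows that at most one focal line has $q_{kk}\le0$. The other lines are the mirrors of a finite reflection group of $\mathbb E^2(c)$. For $c\le0$ this group fixes a point. For $c=1$ it is reducible or of type $A_3$, $B_3$ or $H_3$, and Theorem \ref{known} excludes $H_3$.
\end{proof}

\begin{theorem}\label{structure}
Let $M$ be a biconservative hypersurface in $\mathbb E^{n+1}(c)$. Near a point where $\grad H\neq0$, the level set $L$ of $H$ is an isoparametric submanifold of codimension two, and $M$ is given by \eqref{param} for a plane curve $\gamma$ satisfying \eqref{trace}. Conversely, any such $L$ and $\gamma$ define a biconservative hypersurface wherever all $u_i(\gamma)\ne0$.
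\end{theorem}

\begin{proof}
The first part is Lemma \ref{constant}. Conversely, \eqref{param} has unit normal $\Phi_p(N)$ and principal curvatures $\kappa$ and $\lambda_i$. So $nH=-2\kappa(t)$, and \eqref{bicons} holds.
\end{proof}

\begin{theorem}\label{compact}
Every compact biconservative hypersurface without boundary in $\mathbb E^{n+1}$ or $\mathbb H^{n+1}$ has constant mean curvature.
\end{theorem}

\begin{proof}
Suppose not. Take $L$ and $\gamma$ as above, and extend $\gamma$ to a maximal solution of \eqref{frenet} and \eqref{trace} in $\{u_i>0\text{ for all }i\}$, defined on $(t_-,t_+)$.

We first show that $\gamma$ is bounded. The identity $\phi(\exp_pte_1)=\Phi_p(\gamma(t))$ persists as long as $|\grad\kappa|=|\kappa'(t)|$ does not vanish. Let $t_1\in(0,t_+)$ be the first zero of $\kappa'$. Then $(p,t)\mapsto\exp_pte_1$ is a local diffeomorphism along $t=t_1$, and $-nH/2$ has there the same infinite jet as the non-constant analytic function $\kappa(t)$. After shrinking $L$, we see that $\grad H\ne0$ for small $t-t_1>0$, and that its direction tends to $\pm\partial_t$ as $t\downarrow t_1$. Its integral curves are geodesics meeting $t=t_1$ orthogonally, so they are the $t$-lines. Thus \eqref{ric} and the identity continue past $t_1$. The zeros of $\kappa'$ are discrete and the same argument works for $t<0$. So the identity holds on $(t_-,t_+)$ for a fixed $p$, and compactness of $M$ bounds $\gamma$.

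Put $f=\prod u_i(\gamma)^{m_i/3}$. If $c=0$, the finite focal lines pass through a point $o$. Let $m$ be their total multiplicity and put $F=f\langle\gamma-o,T\rangle$. Then \eqref{trace} gives $F'=(1+m/3)f$.

If $c=-1$, Lemma \ref{list} provides $v\in V^*$, positive on $\mathbb E^2(-1)$, such that each $u_i$ is either orthogonal or equal to $v$. For $F=fv(T)$ we get
\[
F'=f\Big(v(\gamma)+\frac13\sum m_i\frac{u_i(T)v(T)+u_i(N)v(N)}{u_i(\gamma)}\Big)\ge f\,v(\gamma).
\]

In both cases $f$ is bounded, $|F|\le C_1f$ and $F'\ge C_2f$ with $C_1,C_2>0$. Reversing $t$ if necessary, we have $F(t_0)>0$ for some $t_0$. Then $f$, and hence each $u_i(\gamma)$, has a positive lower bound on $[t_0,t_+)$. So $t_+=\infty$ and $F\to\infty$, a contradiction.
\end{proof}

\section{Biconservative hypersurfaces with constant scalar curvature in $\mathbb E^{n+1}(c)$}

We keep the setting of Section 3 and assume that $R$ is constant. By \eqref{scal},
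\begin{equation}\label{square}
\sum m_i\lambda_i^2=3\kappa^2+r,\qquad r=n(n-1)c-R .
\end{equation}
For $c=0$ the line at infinity has $\lambda=0$, and we no longer count it as a focal line. Our aim is to exclude the configurations (b), (c) and (d) of Lemma \ref{list}.

\begin{lemma}\label{caseb}
Configuration {\rm(b)} does not occur.
\end{lemma}

\begin{proof}
Let $\ell_2$ be the null line, and write $\lambda,\mu,a,b$ for $\lambda_1,\lambda_2,m_1,m_2$. Then $\omega_2^2=1-\mu^2$ and $\omega_1\omega_2=1-\lambda\mu$. Differentiating \eqref{trace} and \eqref{square} gives $\sum m_i(\lambda_i^2-\kappa^2)\omega_i=0$. Hence, with $\kappa=-(a\lambda+b\mu)/3$, the polynomial
\[
F=a(\lambda^2-\kappa^2)(1-\lambda\mu)+b(\mu^2-\kappa^2)(1-\mu^2)
\]
vanishes on a component of the conic $a\lambda^2+b\mu^2-3\kappa^2=r$. At a point at infinity of this component, either $\mu=0$ or $a\lambda^3+b\mu^3=-3\kappa^3$. In the second case
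\[
ab\lambda\mu(\lambda-\mu)^2=(a\lambda+b\mu)(a\lambda^3+b\mu^3)-(a\lambda^2+b\mu^2)^2=0 .
\]
So the point is $\mu=0$, $\lambda=0$ or $\lambda=\mu$, and accordingly $a=3$, $b=3$ or $a+b=3$.

If $a+b=3$, the conic is $ab(\lambda-\mu)^2=3r$, so $\delta=\lambda-\mu$ is constant and $\mu$ is not. Multiplying $\lambda'=\mu'$ by $\omega_2$ gives $\delta\big(1-3\mu^2-(1+a/3)\delta\mu\big)=0$. Thus $\lambda=\mu$ and $\omega_1=\omega_2$, and the two lines coincide.

If $a+b\neq3$, the quadratic part of the conic is nondegenerate. For $r=0$ the component is the line $\mu=0$ or $\lambda=0$, on which $F$ equals $-b\kappa^2$ or $-a\kappa^2$. For $r\neq0$ the conic is irreducible with two points at infinity. Then $a=b=3$, $\lambda\mu=-r/6$, and $F\sim-3\lambda^2$ as $\lambda\to\infty$. Each case gives a contradiction.
\end{proof}

Until the main theorem we assume that the configuration is (c) or (d). A \emph{vertex} is a point on at least two focal lines. Every focal line is non-null and contains a vertex, and no vertex lies on the absolute. In an orthonormal basis of the pencil of a vertex, the focal lines through it have slopes $\tan(\varphi+\varphi_j)$, where $\varphi\in\mathbb C$ and the $\varphi_j$ are real and distinct modulo $\pi$. For two or more finite numbers $\rho_j$ of this form,
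\begin{equation}\label{star}
\sum m_j\rho_j\quad\text{and}\quad\sum m_j\rho_j^2\quad\text{do not both vanish.}
\end{equation}
Indeed, $\operatorname{Im}\rho_j$ has the sign of $\operatorname{Im}\varphi$, so the $\rho_j$ are real if the first sum vanishes.

\begin{lemma}\label{alg}
The curve $\gamma$ is algebraic.
\end{lemma}

\begin{proof}
Otherwise the field $\mathcal K$ generated by the components of $\gamma,T,N$ contains the function field of $\mathcal Q$. Take any focal line, say $\ell_1$, and scale $u_1$ so that $q(u_1,u_1)=1$. Put $y=u_1(\gamma)$ and $\sigma=\sum_{j\neq1}m_j\lambda_j$. The vector $N$ is a zero of the quadratic form
\[
\sum m_i\lambda_i^2-\tfrac13\Big(\sum m_i\lambda_i\Big)^2-r\langle N,N\rangle
\]
on the tangent plane of $\mathcal Q$. The leading term of this form along $\ell_1$ is a nonzero multiple of $u_1(N)^2/y^2$ if $m_1\ne3$, and of $u_1(N)\sigma/y$ if $m_1=3$. On $\ell_1$, the linear form $\sigma$ vanishes in the normal direction, by reflection symmetry. It does not vanish identically, since it has a pole at a vertex. So the quadratic form is nonzero, and at a generic point of $\ell_1$ its zero directions have non-isotropic limits.

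Thus $\mathcal K$ is a finite extension of $\mathbb C(\mathcal Q)$. Expand its elements as Puiseux series in $y$ whose coefficients are algebraic functions on $\ell_1$, and let $\nu$ be the order in $y$. We have just seen that $N$, and so $T$, has order $\ge0$. Consequently $\nu(f)\ge0$ implies $\nu(f')>-1$. From $N'=-\kappa T$ we get $\nu(\kappa)>-1$, and then $\nu(\lambda_1)>-1$ by \eqref{trace}. Hence $u_1(N)=0$ and $y'=\pm1$ on $\ell_1$. Now
\[
\lambda_1'=-(\lambda_1-\kappa)\,y'/y,\qquad \lambda_1-\kappa=(1+m_1/3)\lambda_1+\sigma/3 .
\]
If $\nu(\lambda_1)<0$, this gives $\nu(\lambda_1)=-1-m_1/3$, which is impossible. So $\nu(\lambda_1)\geq0$ and $\nu(\lambda_1-\kappa)>0$. On $\ell_1$ we therefore have
\[
(m_1+3)\kappa=-\sigma,\qquad (m_1-3)\kappa^2+\sum_{j\ne1}m_j\lambda_j^2=r,
\]
where $-\lambda_j$ is the derivative of $\log u_j$ with respect to arc length on $\ell_1$.

Let $b$ be the total multiplicity of the other lines through a vertex of $\ell_1$. The double poles cancel only if $b(3-m_1)=(m_1+3)^2$, that is, if $(m_1,m_1+b)$ is $(1,9)$ or $(2,27)$. This applies to every line through the vertex, so their multiplicities are all $1$ or all $2$. The first case contradicts Theorem \ref{known}, and the second is impossible because $27$ is odd.
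\end{proof}

\begin{lemma}\label{rvalue}
If $c\ne0$, then $r=0$ or
\[
rc=\frac{b(a-3)}{a+3}+a+3,
\]
where $b$ is the multiplicity of some focal line and $a=n-1-b$.
\end{lemma}

\begin{proof}
Take a pole of $\gamma$ on $\widetilde\Gamma$. By Lemma \ref{poles}, $\kappa$ is finite there. So $dt$ has a pole, as otherwise the linear system \eqref{frenet} would be holomorphic. It follows that the $\omega_i$ are finite at this point, and that $f'$ vanishes there whenever $f$ is finite.

The corresponding point of $\Gamma$ is on the absolute, so it lies on at most one focal line. For the other lines $u_i(\gamma)\to\infty$, whence $\lambda_i^2+\omega_i^2+c\to0$. With \eqref{trace}, this shows that all the $\lambda_i$ are finite. By \eqref{ric}, the values at our point satisfy
\[
(\lambda_i-\kappa)\omega_i=0,\qquad \omega_i^2+\kappa\lambda_i+c=0 .
\]
Therefore $\lambda_i=\kappa$ for the lines not through the point. If this holds for all lines, then $\kappa=0$ and $r=0$. Otherwise one line, of multiplicity $b$, has $\kappa\lambda_i=-c$. Then \eqref{trace} gives $\kappa^2=bc/(a+3)$, and \eqref{square} gives the formula.
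\end{proof}

Fix a pole of $\kappa$, lying over $x\in\Gamma$. Call the focal lines through $x$ \emph{inner} and the others \emph{outer}.

\begin{lemma}\label{cusp}
At this pole $\beta=1$ and $s=1/2$. The inner lines have order $1/2$ and total multiplicity $3$. The pencil of $x$ is nondegenerate, and its elements of order $3/2$ are null.
\end{lemma}

\begin{proof}
Suppose that $\beta<1$. Then $\kappa$ is integrable, so the frame has a finite limit. A focal line of order $2-\beta$ would give a pole in \eqref{trace} that nothing cancels. So the inner lines have order $1$. By \eqref{trace} and \eqref{square}, their limiting slopes $\rho_j=u_j(N)/u_j(T)$ satisfy $\sum m_j\rho_j=\sum m_j\rho_j^2=0$. By \eqref{star} there is at most one inner line, and there is one, say $\ell_1$, because $\kappa$ is unbounded. Then $\lambda_1=-3\kappa/m_1+O(1)$, and \eqref{ric} gives $\beta=1+m_1/3$, a contradiction.

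So $\beta=1$. If $w$ has order $1+s$, then $w(\gamma),w(T),w(N)$ tend to zero, and $w$ is null. Hence $b=0$ in \eqref{ab}. By Lemma \ref{poles}, $\lambda_i/\kappa$ tends to $-3/a$ for inner lines and to $0$ for outer lines. Now \eqref{square} gives $a=3$, so $s=1/2$. Finally, for $u$ of order $1/2$ we have $t^2(\omega_u\omega_w+\lambda_u\lambda_w+c)\to3/2$. Thus $q(u,w)\neq0$, and the pencil is nondegenerate.
\end{proof}

Choose a null basis $z,w$ of the pencil of $x$, with $w$ of order $3/2$ and $q(z,w)=-\frac12$. Choose $u_0$ orthogonal to the pencil with $q(u_0,u_0)=c$, taking $u_0(\gamma)=1$ if $c=0$. Then $u_0^2-4czw=1$ on $\mathcal Q$. In the coordinates $Z=z/u_0$, $W=w/u_0$, our branch is a Puiseux series $W=CZ^3+\cdots$ with $C\ne0$. Put
\[
P=dW/dZ,\qquad Y=ZP-W,\qquad \Delta=P+cY^2 .
\]
The tangent line is $\tau=w-Pz+Yu_0$. Since $q(\tau,\tau)=\Delta$, we have $u(N)=q(\tau,u)/\sqrt\Delta$. Also $\kappa=-dz(N)/dz(\gamma)$. Multiplying $\lambda_u$ and $\kappa$ by $2u_0(\gamma)\sqrt\Delta$, we obtain, for $u=az+bw+\delta u_0$,
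\begin{equation}\label{LK}
\Lambda_u=\frac{a-bP-2c\delta Y}{aZ+bW+\delta},\qquad K=-\frac{1-4cZW}{2\Delta}\,\frac{dP}{dZ}.
\end{equation}

List the inner lines with multiplicity as $z+\varepsilon_iw$, $i=1,2,3$, where $\varepsilon_i\neq0$. For them
\begin{equation}\label{inner}
\Lambda_i=\frac1Z-\frac{\varepsilon_i(P+W/Z)}{Z+\varepsilon_iW}.
\end{equation}
Put $\mathcal V=\sum_{i=1}^3(\Lambda_i-\bar\Lambda)^2$, where a bar denotes the mean over $i=1,2,3$. Write the outer lines as $u_0+a_jz+b_jw$, let $m_0$ be their total multiplicity, and put
\[
G=\sum m_j\log(1+a_jZ+b_jW),\qquad \mathcal D=(1+2cYZ)\partial_Z-(P-2cYW)\partial_W .
\]
By \eqref{LK}, the sums $\sigma_1=\sum m_j\Lambda_j$ and $\sigma_2=\sum m_j\Lambda_j^2$ over the outer lines are
\begin{equation}\label{sig}
\sigma_1=-2m_0cY+\mathcal DG,\qquad \sigma_2=4m_0c^2Y^2-4cY\mathcal DG-\mathcal D^2G,
\end{equation}
where the coefficients of $\mathcal D$ are not differentiated in $\mathcal D^2$. Equations \eqref{trace} and \eqref{square} become
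\begin{gather}
3\bar\Lambda+\sigma_1=-3K,\label{E1}\\
\mathcal V+2K\sigma_1+\tfrac13\sigma_1^2+\sigma_2=\frac{4r\Delta}{1-4cZW}=4rP+O(Z^6).\label{E2}
\end{gather}

\begin{lemma}\label{outer}
Either $u_0=0$ is the only possible outer line, so that $G=0$, or the configuration is {\rm(d)} with $(m',m'')=(1,2)$ and, up to symmetry, $x=(1:1:0)$.
\end{lemma}

\begin{proof}
Put $p_k=\sum m_ja_j^k$. We have $K\sim-1/Z$, while $\mathcal V$ and the right side of \eqref{E2} are $O(Z^2)$. The terms of order $Z^{-1}$ give $p_1=0$. Reflection in an inner line fixes $u_0$ and interchanges $z$ and $w$ up to factors, so $\sum m_jb_j=0$ as well. Hence
\[
\sigma_1=-p_2Z+p_3Z^2+O(Z^3),\qquad \sigma_2=p_2-2p_3Z+O(Z^2).
\]
Now \eqref{E2} gives $3p_2=0$ and then $-4p_3=0$.

Choose an orthonormal basis $v_1,v_2$ of the pencil of $x$ such that $v_2$ defines an inner line $\ell$. Write the outer lines as $u_0+\rho_jv_1+\theta_jv_2$. Then $a_j$ is a fixed nonzero multiple of $\rho_j\pm i\theta_j$, with a fixed sign. By the symmetry in $\ell$, the equations $p_1=p_2=0$ say that
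\begin{equation}\label{mom}
\sum m_j\rho_j=0,\qquad \Pi:=\sum m_j(\rho_j^2-\theta_j^2)=0 .
\end{equation}

Suppose first that some inner line $\ell$ is orthogonal to all the other focal lines. Then all $\theta_j$ vanish. If there were two or more outer lines, they would pass through one vertex, with $c\neq0$ and slopes $\rho_j/\sqrt c$, contrary to \eqref{star}. So there is at most one, and it has $\rho_j=0$. Thus $G=0$. From now on, suppose that no inner line has this property.

{\em Three inner lines.} In (c), $x$ is the central point and $G=0$. In (d), we have $m'=1$ and may take $x=(1:1:1)$. Put $\bar x=(x_1+x_2+x_3)/3$. The outer lines are $\bar x+(x_i-\bar x)$, of multiplicity $m''$, and $\bar x-\frac12(x_i-\bar x)$, of multiplicity $1$. The $z$-coefficients of the three forms $x_i-\bar x$ differ by cube roots of unity. So $p_3$ is a nonzero multiple of $m''-\frac18$, a contradiction.

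{\em Two inner lines.} Their multiplicities are $1$ and $2$. In (c), one of them would be orthogonal to all the other lines. So we are in (d), and may take $x=(1:1:0)$, $u_0=(x_1+x_2)/\sqrt2$, $v_1=(x_1-x_2)/\sqrt2$ and $v_2=x_3$. The outer lines, with their multiplicities, are
\begin{equation}\label{B3}
u_0\quad(m'),\qquad u_0\pm v_1\quad(m''),\qquad u_0\pm v_1\pm\sqrt2\,v_2\quad(m').
\end{equation}
Hence $\Pi=2m''-4m'$, and $(m',m'')=(1,2)$.

{\em One inner line.} It has multiplicity $3$ and contains a vertex with at least three lines. By Theorem \ref{known} there are exactly four. The other three are $u_0+\rho v_1$, of multiplicity $3$, and $u_0+\rho v_1\pm\theta v_2$, of a common multiplicity $m'$, where $\theta^2=\rho^2+c\neq0$. Put $b=2m'+3$.

In (c) without an extra line, \eqref{mom} gives $\rho=0$ and $\Pi=-2m'\theta^2\ne0$. With an extra line $u_0+\tilde\rho v_1$ of multiplicity $k$, we have $\rho\tilde\rho=-c$ and $b\rho+k\tilde\rho=0$. So $k\tilde\rho^2=bc$ and $\Pi=3\theta^2\neq0$.

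In (d), $\ell$ contains two such vertices, with parameters $\rho$ and $-1/\rho$. There are two more outer lines, orthogonal to $\ell$, with multiplicity $m'$ and parameters $\tilde\rho$ and $-1/\tilde\rho$. Here $\rho=\tan\varphi$ and $\tilde\rho=\tan(\varphi+\pi/4)$. So $\alpha=\rho-1/\rho$ and $\tilde\alpha=\tilde\rho-1/\tilde\rho$ satisfy $\alpha\tilde\alpha=-4$. By \eqref{mom}, $b\alpha+m'\tilde\alpha=0$, whence $\alpha^2=4m'/b$ and $m'\tilde\alpha^2=4b$. Therefore
\[
\Pi=b(\alpha^2+2)-2m'(\alpha^2+4)+m'(\tilde\alpha^2+2)=3\alpha^2+6m'+18>0 ,
\]
which again contradicts \eqref{mom}.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Let $M^n$ be a connected biconservative hypersurface with constant scalar curvature $R$ in $\mathbb E^{n+1}(c)$, and suppose that $H$ is not constant. Then $R=n(n-1)c$, $M$ is real analytic, and $\grad H\neq0$ on a dense open set. Near each point of this set, one of the following holds.
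\begin{enumerate}
\item $c\neq0$, $n=4$, and $M$ is a rotation hypersurface with principal curvatures $\kappa,-\kappa,-\kappa,-\kappa$, where $\kappa$ is the curvature of the profile curve.
\item $c=0$, $n\ge4$, and for some $a>0$, $M$ is congruent to an open part of
\[
\{x_1^2+x_2^2+x_3^2+x_4^2=a^2\cosh^2(x_5/a)\}\times\mathbb E^{n-4}.
\]
\end{enumerate}
Conversely, these hypersurfaces are biconservative and have $R=n(n-1)c$.
\end{theorem}

For $c=-1$, rotation hypersurfaces of spherical, parabolic and hyperbolic type are all allowed.

\begin{proof}
Work near a point where $\grad H\ne0$, and suppose that the configuration is (c) or (d). Put $\chi=0$ in the first case of Lemma \ref{outer} and $\chi=1$ in the second. In the second case $m_0=9$, and we may take $v_1=z-w$ and $v_2=\pm i(z+w)$ in \eqref{B3}. Give $Z$ weight $1$ and $W$ weight $3$. In both cases, up to terms of weight at least $8$,
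\[
G=\chi\,(16ZW+6Z^4-8Z^3W-16Z^6).
\]
In particular $\sigma_1=O(Z^3)$. By \eqref{LK} and \eqref{inner}, equation \eqref{E1} reads
\[
\frac1{2P}\frac{dP}{dZ}=\frac1Z-\frac{\bar\varepsilon\,(P+W/Z)}{Z}+O(Z^3).
\]
Integrating, we first get $P=3CZ^2(1+O(Z^2))$. Substituting this back gives, with $d=-\frac{12}5\bar\varepsilon C$,
\begin{align*}
W&=CZ^3\big(1+dZ^2+O(Z^4)\big),& P&=3CZ^2\big(1+\tfrac53dZ^2+O(Z^4)\big),\\
Y&=2CZ^3\big(1+2dZ^2+O(Z^4)\big),& K&=-Z^{-1}\big(1+\tfrac53dZ^2+O(Z^4)\big).
\end{align*}
Put $S_2=\sum(\varepsilon_i-\bar\varepsilon)^2$ and $S_3=\sum(\varepsilon_i-\bar\varepsilon)\varepsilon_i^2$. From \eqref{inner} and \eqref{sig},
\begin{align*}
\mathcal V&=16S_2C^2Z^2+(48S_2C^2d-32S_3C^3)Z^4+O(Z^6),\\
\sigma_1&=-(2m_0c+16\chi)Y+\chi(24Z^3-96Z^5)+O(Z^7),\\
\sigma_2&=\chi\big(32P-72Z^2+(480-96C)Z^4\big)+O(Z^6).
\end{align*}
Insert these in \eqref{E2} and divide by $1+\frac53dZ^2$. The coefficients of $Z^2$ and $Z^4$ give
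\begin{gather}
16S_2C^2+(8m_0c+160\chi)C-120\chi=12rC,\label{Z2}\\
\tfrac{64}3S_2C^2d-32S_3C^3+(16m_0c+128\chi)Cd+\chi(120d-96C+672)=0.\label{Z4}
\end{gather}
When $\chi=0$, we may rescale $z$ and $w$ inversely to normalize the $\varepsilon_i$. There are four cases.

{\em One inner line.} Here $\chi=S_2=S_3=0$ and $d\ne0$, so \eqref{Z4} gives $m_0c=0$. Thus there is no outer line, since for $c=0$ the line $u_0=0$ is at infinity. This is not configuration (c) or (d).

{\em Three inner lines.} Here $\chi=0$, and we take the $\varepsilon_i$ to be the cube roots of unity. Then $d=0$ and $S_3=3$, and \eqref{Z4} gives $C=0$, a contradiction.

{\em Two inner lines and $\chi=0$.} We take $(\varepsilon_i)=(1,1,-1)$, so $S_2=\frac83$, $S_3=0$ and $d=-\frac45C$. By \eqref{Z4}, $C=-\frac9{32}m_0c$, and so $m_0c\neq0$. Then \eqref{Z2} gives $rc=-m_0/3<0$. But the multiplicities are $1,2,m_0$, so in Lemma \ref{rvalue} we have $b\le2$ or $a=3$. That lemma gives $rc\ge0$, a contradiction.

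{\em Two inner lines and $\chi=1$.} Again $(\varepsilon_i)=(1,1,-1)$, and now $m_0c=9$. By Lemma \ref{rvalue}, $r$ is rational. So by \eqref{Z2}, $C$ has degree at most two over $\mathbb Q$. On the other hand, \eqref{Z4} says that $C/3$ is a root of
\[
64X^3+102X^2+30X-35 .
\]
This cubic has exactly one real root, which lies strictly between $26/64$ and $27/64$. So it has no rational root and is irreducible over $\mathbb Q$, a contradiction.

Together with Lemma \ref{caseb}, this leaves only configuration (a). There $\lambda_1=-3\kappa/m_1$, and \eqref{square} becomes $(9/m_1-3)\kappa^2=r$. As $\kappa$ is not constant, $m_1=3$, $r=0$ and $\lambda_1=-\kappa$.

If $c\ne0$, then $n=4$ and $L$ is totally umbilical, so \eqref{param} is a rotation hypersurface. If $c=0$, the line at infinity has multiplicity $n-4$. There are at most two distributions $E_i$, and they are totally geodesic, hence parallel. So $L$ is an open part of a round $\mathbb S^3\times\mathbb E^{n-4}$. The equation $\kappa=u_1(N)/u_1(\gamma)$ says that $\gamma$ is a catenary with directrix $\ell_1$, which gives (2).

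Finally, \eqref{ric} with $\lambda_1=-\kappa$ gives $\kappa'=2\kappa\omega_1$ and $\kappa''-3\omega_1\kappa'=2\kappa(c-\kappa^2)$. Thus
\begin{equation}\label{ell}
\operatorname{div}\grad\kappa=2\kappa(c-\kappa^2)
\end{equation}
on the closure of $\{\grad H\ne0\}$. On a component of the complement, $\kappa$ is constant, and both sides of \eqref{ell} vanish by continuity at a boundary point. Hence \eqref{ell} holds on $M$. It is an analytic elliptic equation of fourth order for a local graph function. So $M$ is real analytic, and $\{\grad H\neq0\}$ is dense.

The converse follows directly from \eqref{scal} and \eqref{bicons}.
\end{proof}

In non-flat space forms we obtain the following rigidity statement.

\begin{theorem}
For $n\ne4$, every biconservative hypersurface with constant scalar curvature in $\mathbb S^{n+1}$ or $\mathbb H^{n+1}$ has constant mean curvature.
\end{theorem}

\begin{remark}
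For $n\le4$, Theorem \ref{main} recovers the results of \cite{FHYZ}. As in that paper, the classification is up to CMC hypersurfaces, on which \eqref{bicons} imposes no condition.
\end{remark}

\begin{remark}
Lemma \ref{list} does not use the scalar curvature. With Theorem \ref{known}, it shows that in any dimension a biconservative hypersurface has at most ten distinct principal curvatures at a point where $\grad H\ne0$, and at most eight if $c\le0$.
\end{remark}

\end{document}
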